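\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\SA}{\mathsf{SA}}
\newcommand{\SM}{\mathsf{SM}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\RM}{\mathbf{RM}}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Quasivarieties of Sugihara algebras and Sugihara monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe finite Sugihara algebras as branching nested sums and attach a word to each node of the underlying tree. These words determine the quasivarieties to which the algebra belongs, and they are well-quasi-ordered by a gap version of Higman's order. It follows that every quasivariety of Sugihara algebras or Sugihara monoids is finitely based. Thus the logic R-mingle has only countably many finitary extensions, each given by finitely many rules, and we show that every consistent one is coNP-complete. The lattices of these quasivarieties nevertheless contain chains of order type $\varepsilon_0$, and the finite basis theorem is not provable in $\mathsf{ACA}_0$. Finally, we show that the finite Sugihara monoids are well-quasi-ordered by embeddability, which extends the finite basis theorem to all universal classes.
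\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

Sugihara algebras are distributive lattices with an involution and an implication that satisfy the equations of a certain algebra on the integers, and Sugihara monoids are their counterparts with a unit. They form the equivalent algebraic semantics of the relevance logic R-mingle, $\RM$, and of its expansion $\RM^t$ by a truth constant \cite{AB,BP}. Under this correspondence, axiomatic extensions match subvarieties, and extensions by arbitrary finitary rules match subquasivarieties.

The subvarieties have been understood since Dunn \cite{Dunn}: for Sugihara algebras they form a chain of type $\omega+1$. Much less is known about subquasivarieties. In 1986 Blok and Dziobiak \cite{BD} confirmed a conjecture of Tokarz by proving that a quasivariety of Sugihara algebras has finitely many subquasivarieties exactly when it is finitely generated. They also showed that the lattice of all these quasivarieties is not modular. Later work has located special members of the lattice, such as those with a deduction theorem \cite{CD}, the two covers of the variety of Boolean algebras \cite{Kra}, and the five with the amalgamation property \cite{FK}. To our knowledge, two basic questions about the lattice as a whole have remained open: is it countable, and are all its members finitely based? Neighbouring cases point in both directions. Every quasivariety of negation-free Sugihara monoids is a variety \cite{OR}, and all finitary consequence relations extending $\mathbf{S4.3}$ are finitely based \cite{DW}. On the other hand, there are continuum many quasivarieties of Kleene algebras \cite{AD}, and the admissible rules of the multiplicative fragment of $\RM$ have no finite basis \cite{Met}.

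We answer both questions affirmatively, for Sugihara algebras and for Sugihara monoids. Our approach comes from Santschi's study of semilinear idempotent distributive $\ell$-monoids \cite{San}. There a finite chain is decomposed as a nested sum of copies of a few small algebras, embeddings become embeddings of words, and Higman's lemma \cite{Hig} shows that there are only countably many subvarieties. Olson \cite{Ols} had argued in a similar way for semilinear commutative idempotent residuated lattices, and the nested sum itself goes back to Aglian\`o and Montagna \cite{AM} and Galatos \cite{Gal}.

A quasivariety is not determined by its chains, so the nested sums must be allowed to branch. The resulting description of finite algebras by trees is known in substance \cite{BD,FG}. Our main observation is that, as far as quasi-equations are concerned, the side branches along a path can be summarized by one number per node: the distance to the nearest even chain. This brings us back to words. They are now compared by Friedman's gap condition, for which the appropriate forms of Higman's lemma are due to Sch\"utte and Simpson \cite{SS}, Gordeev \cite{Gor}, and K\v{r}\'{\i}\v{z} \cite{Kriz}.

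Section~\ref{sec2} collects the facts about Sugihara chains that we need. In Section~\ref{sec3} we represent finite algebras by trees (Theorem~\ref{t:rep}) and describe the homomorphisms between them (Theorem~\ref{t:hom}). In Section~\ref{sec4} we pass from trees to words and characterize the finite members of the quasivariety generated by any class of finite algebras (Theorem~\ref{t:member}).

Section~\ref{sec5} contains the finite basis theorem (Theorem~\ref{t:fb}). We deduce that the two lattices of subquasivarieties are countably infinite (Corollary~\ref{c:count}) and that every non-trivial subquasivariety has a coNP-complete quasi-equational theory (Theorem~\ref{t:conp}).

In Section~\ref{sec6} we construct chains of quasivarieties of order type $\varepsilon_0$ (Theorem~\ref{t:eps}). Consequently the finite basis theorem, unlike Higman's lemma, is not provable in $\mathsf{ACA}_0$ (Corollary~\ref{c:aca}). In Section~\ref{sec7} we use K\v{r}\'{\i}\v{z}'s theorem on trees to show that embeddability is a well-quasi-order on the finite algebras (Theorem~\ref{t:emb}), so that every universal class is finitely axiomatizable (Corollary~\ref{c:univ}).

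\section{Preliminaries}\label{sec2}

\paragraph{Conventions}
For universal algebra we refer to \cite{BS}. The quasivariety generated by a class $\K$ is denoted by $Q(\K)$. A \emph{factor} of a word is a possibly empty block of consecutive letters. An infinite sequence $x_0,x_1,\dots$ in a quasi-ordered set is \emph{bad} if there are no $i<j$ with $x_i\le x_j$, and a \emph{well-quasi-order} is a quasi-order without bad sequences. Finite products of well-quasi-orders are well-quasi-orders. Every subset $X$ of a well-quasi-ordered set has a finite subset $X_0$ such that each element of $X$ lies above an element of $X_0$.

Equip the integers with $\wedge=\min$, $\vee=\max$, $\neg x=-x$, and
\[
x\to y=\begin{cases}\neg x\vee y&\text{if }x\le y,\\ \neg x\wedge y&\text{otherwise.}\end{cases}
\]
Let $\Z_{2d+1}$, for $d\ge0$, be the subalgebra with universe $\{-d,\dots,d\}$, and let $\Z_{2d}$, for $d\geq 1$, be obtained from it by removing $0$. These algebras generate the variety $\SA$ of \emph{Sugihara algebras}. Adding a constant $e$, interpreted as $0$ in $\Z_{2d+1}$ and as $1$ in $\Z_{2d}$, we obtain generators of the variety $\SM$ of \emph{Sugihara monoids}. Throughout, $\V$ stands for either $\SA$ or $\SM$, and algebras are taken in the language of $\V$.

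\begin{thm}[see \cite{AB,BD,BP,Dunn,FG}]\label{t:known}
The variety $\V$ is finitely based and locally finite. Up to isomorphism, its finite subdirectly irreducible members are the algebras $\Z_n$ with $n\ge2$.
\end{thm}

In particular, a universal sentence holds in a subquasivariety of $\V$ as soon as it holds in its finite members, and a universal subclass of $\V$ is determined by its finite members.

Since $x\to y\in\{\neg x,y\}$ in $\Z_n$, the subalgebra generated by a set is its closure under $\neg$, after adding $e$ if $\V=\SM$. The embeddings between the Sugihara algebras $\Z_n$ are the strictly increasing maps that commute with $\neg$. Such maps preserve signs. Define $\kappa(0)=0$ and $\kappa(\pm k)=\pm(k-1)$ for $k\geq1$.

\begin{lemma}\label{l:chain}
For $d\geq 1$, the map $\kappa$ is a homomorphism from each of $\Z_{2d}$ and $\Z_{2d+1}$ onto $\Z_{2d-1}$. The congruences of $\Z_n$ are the kernels of the maps $\kappa^m$, $m\ge0$.
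\end{lemma}

\begin{proof}
The map $\kappa$ preserves $\wedge$, $\vee$, $\neg$, and $e$. It therefore preserves $x\to y$, except possibly when $x>y$ and $\kappa(x)=\kappa(y)$. In that case $x$, $y$, and $x\to y$ are all sent to $0$.

Suppose that a congruence relates $x<y$, and let $m=\max(|x|,|y|)$. Then it relates $y\to x=-m$ to $x\to x=|x|$. Its classes are convex and it is compatible with $\neg$, so it collapses $[-m,m]$. For the largest $m$ arising in this way, the congruence is the kernel of $\kappa^m$.
\end{proof}

A finite Sugihara algebra is a subdirect product of algebras $\Z_n$, so it becomes a Sugihara monoid if we put $e=\bigwedge_x(x\to x)$. This does not change its congruences. Sugihara monoids are residuated lattices under $xy=\neg(x\to\neg y)$, and hence are congruence-distributive and congruence-permutable \cite{GJKO}. Thus the finite members of $\V$ satisfy the Chinese remainder theorem \cite{KP}: a finite system $x\equiv x_i\ (\theta_i)$ has a solution whenever $x_i\equiv x_j\ (\theta_i\vee\theta_j)$ for all $i,j$.

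\section{Nested sums}\label{sec3}

For $\B\in\V$, the \emph{nested sum} $\Z_3\boxplus\B$ is obtained by replacing the element $0$ of $\Z_3$ with $\B$. Explicitly, we add to $\B$ a new least element $\bot$ and a new greatest element $\top=\neg\bot$. We put $\bot\to x=x\to\top=\top$ for all $x$, and give the value $\bot$ to every other implication involving $\bot$ or $\top$. Then $\Z_{n+2}\cong\Z_3\boxplus\Z_n$. So each of our chains is a nested sum of copies of $\Z_3$, possibly ending in $\Z_2$. We now let such sums branch.

By a \emph{tree} we mean a finite rooted tree in which some leaves, different from the root, are \emph{marked}. We write $a\le b$ if $a$ lies on the path from the root to $b$. For a node $a$ of depth $d$, let $\Z_a=\Z_{2d}$ if $a$ is marked and $\Z_a=\Z_{2d+1}$ otherwise. Define $\A(T)$ to be the subalgebra of $\prod_{a\in T}\Z_a$ consisting of all $x$ such that
\[
\pi_a(x)=\kappa(\pi_b(x))\quad\text{whenever $b$ is a child of $a$,}
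\]
where $\pi_a$ is the projection onto $\Z_a$.

Write $x(a)\in\{-1,0,1\}$ for the sign of $\pi_a(x)$. The absolute value of $\pi_a(x)$ is the number of nodes $c\le a$ with $x(c)\ne0$. We may therefore identify the elements of $\A(T)$ with the \emph{sign functions} on $T$. These are the maps $x\colon T\to\{-1,0,1\}$ that vanish at the root, do not vanish at marked leaves, and satisfy $x(b)=x(a)$ whenever $a\le b$ and $x(a)\ne0$. The unit $e$ is the function that is $1$ at the marked leaves and $0$ elsewhere.

On the nodes above a child $c$ of the root, a sign function is either constantly $1$, constantly $-1$, or $0$ at $c$. Accordingly, $\A(T)$ is a direct product with one factor for each such $c$. The factor is $\Z_2$ if $c$ is marked, and otherwise it is $\Z_3\boxplus\A(T_c)$, where $T_c$ is the tree of nodes $b\ge c$.

For a node $a$ other than the root, let $a^+$ and $a^-$ be the sign functions that take the values $1$ and $-1$, respectively, at all $b\ge a$, and agree with $e$ elsewhere.

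\begin{lemma}\label{l:nodes}
Each $\pi_a\colon\A(T)\to\Z_a$ is surjective. The kernel of any homomorphism from $\A(T)$ to an algebra $\Z_n$ equals $\ker\pi_a$ for a unique node $a$.
\end{lemma}

\begin{proof}
The non-zero elements of $\Z_a$ are the values $\pi_a(c^\pm)$ for the nodes $c\le a$ other than the root, and $\pi_a(e)=0$ if $a$ is unmarked. Moreover, $\pi_a(c^+)\neq\pi_a(c^-)$ if and only if $c\le a$, so distinct nodes give distinct kernels.

The kernel $\theta$ of a homomorphism to $\Z_n$ is total or meet-irreducible, by Lemma~\ref{l:chain}. The kernels of the projections intersect in the trivial congruence, so $\theta\supseteq\ker\pi_b$ for some $b$, by congruence-distributivity. By Lemma~\ref{l:chain} again, $\theta=\ker\pi_a$ for some $a\le b$.
\end{proof}

\begin{thm}[cf.\ \cite{BD,FG}]\label{t:rep}
Every finite $\A\in\V$ is isomorphic to $\A(T)$ for some tree $T$.
\end{thm}

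\begin{proof}
Let $T$ consist of the total congruence and the meet-irreducible congruences of $\A$, ordered by reverse inclusion. For $\theta\in T$ there is a unique isomorphism from $\A/\theta$ to some $\Z_n$. Mark $\theta$ if $n$ is even. By Lemma~\ref{l:chain}, the congruences containing $\theta$ form a chain and belong to $T$, and the proper quotients of $\Z_n$ have odd size. Hence $T$ is a tree, $\A/\theta\cong\Z_\theta$, and the quotient maps define an embedding $\A\to\A(T)$.

Given $x\in A(T)$, choose for each $\theta\in T$ an element $x_\theta\in A$ representing $\pi_\theta(x)$. The congruence $\theta\vee\theta'$ is the last common node of the paths to $\theta$ and $\theta'$, so it relates $x_\theta$ and $x_{\theta'}$. By the Chinese remainder theorem, $x$ is in the image of the embedding.
\end{proof}

A \emph{morphism} of trees is a map $f\colon S\to T$ such that
\begin{enumerate}[label=(M\arabic*),leftmargin=3.2em]
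\item $f$ sends the root to the root;
\item if $b$ is a child of $a$, then $f(b)$ is $f(a)$ or a child of $f(a)$;
\item $f$ sends marked leaves to marked leaves.
\end{enumerate}
It is \emph{strict} if it also sends unmarked nodes to unmarked nodes. A \emph{$\V$-morphism} is a morphism if $\V=\SA$, and a strict morphism if $\V=\SM$. By (M1) and (M2), a morphism sends the path from the root to $b$ onto the path from the root to $f(b)$.

\begin{thm}\label{t:hom}
The homomorphisms $\A(T)\to\A(S)$ are exactly the maps $x\mapsto x\circ f$ for $\V$-morphisms $f\colon S\to T$.
\end{thm}

\begin{proof}
A morphism $f$ satisfies $e\circ f=e$ if and only if it is strict, so it suffices to treat $\V=\SA$.

Let $f$ be a morphism. If $x$ is a sign function on $T$, then $x\circ f$ is one on $S$. Fix $b\in S$ and put $a=f(b)$. If $c$ is the first node on the path to $a$ at which $x$ is non-zero, then the first node on the path to $b$ at which $x\circ f$ is non-zero is the first one sent to $c$. Hence $\pi_b(x\circ f)=\iota(\pi_a(x))$ for a strictly increasing map $\iota\colon Z_a\to Z_b$ that commutes with $\neg$ and does not depend on $x$. Since $\iota$ is an embedding, $x\mapsto x\circ f$ is a homomorphism.

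Conversely, let $h\colon\A(T)\to\A(S)$ be a homomorphism. By Lemma~\ref{l:nodes}, for each $b\in S$ there are a unique node $f(b)\in T$ and an embedding $\iota_b\colon\Z_{f(b)}\to\Z_b$ with $\pi_bh=\iota_b\pi_{f(b)}$. Embeddings preserve signs, so $h(x)=x\circ f$. Condition (M1) is clear. If $b$ is marked, then $0\notin Z_b$, so $0\notin Z_{f(b)}$, which gives (M3). Finally, let $b$ be a child of $a$, so that $\pi_ah=\kappa\iota_b\pi_{f(b)}$. If $1$ is not in the image of $\iota_b$, then $\kappa\iota_b$ is injective and $f(a)=f(b)$. Otherwise $\iota_b(1)=1$, so $\kappa\iota_b$ has the same kernel as $\kappa$, and $f(a)$ is the parent of $f(b)$.
\end{proof}

The \emph{label} $\ell(a)\in\mathbb N\cup\{\infty\}$ of a node $a$ is the least distance from $a$ to a marked leaf $b\ge a$, with $\ell(a)=\infty$ if there is no such leaf. Thus $\ell(a)=0$ if and only if $a$ is marked. The next lemma shows that labels are the only obstruction to extending a partial morphism.

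\begin{lemma}\label{l:ext}
Let $S$ and $T$ be trees.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every morphism $f\colon S\to T$ satisfies $\ell(f(b))\le\ell(b)$ for all $b\in S$.
\item Let $S'\subseteq S$ be non-empty and downward closed. Suppose that $g\colon S'\to T$ satisfies \textup{(M1)} and \textup{(M2)}, and that $\ell(g(b))\le\ell(b)$ for all $b\in S'$, where $\ell(b)$ is computed in $S$. Then $g$ extends to a morphism $S\to T$. If $g$ sends unmarked nodes to unmarked nodes, then it extends to a strict morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A path from $b$ to a marked leaf is sent onto a path from $f(b)$ to a marked leaf that is no longer.

(ii) The label condition gives (M3) on $S'$. Fix $b\in S'$, and put $a=g(b)$ and $m=\ell(a)$. We define the extension on those nodes $c\notin S'$ for which $b$ is the last node of $S'$ on the path to $c$.

If $m\in\{0,\infty\}$, send all these nodes to $a$. If $m=\infty$, then $\ell(b)=\infty$, so neither $a$ nor any such $c$ is marked. If $m=0$ and some such $c$ exists, then $g$ already sends the unmarked node $b$ to a marked one.

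Otherwise choose a path $a=a_0<a_1<\dots<a_m$ to a marked leaf. If $c$ has distance $k$ from $b$, send it to $a_m$ if it is marked and to $a_{\min(k,m-1)}$ if it is not. A marked $c$ has $k\ge\ell(b)\ge m$, so its parent is sent to $a_{m-1}$. Hence (M2) holds, and $c$ is marked exactly when its image is.
\end{proof}

\section{Words and quasi-equations}\label{sec4}

Let $a$ be a node other than the root, and let $a_0<\dots<a_d=a$ be the path leading to it. The \emph{word of $a$} is $w(a)=\ell(a_0)\cdots\ell(a_d)$. By the \emph{words of $T$}, or of $\A(T)$, we mean the words of the nodes of $T$ other than the root.

Call a word $u=u_0\cdots u_d$ over $\mathbb N\cup\{\infty\}$ a \emph{tree word} if $d\ge1$ and
\[
1\le u_i\le u_{i+1}+1\qquad\text{for all }i<d.
\]
Every word of a tree has this form. Conversely, given a tree word $u$, start with a path $a_0<\dots<a_d$ and mark $a_d$ if $u_d=0$. At each $a_i$ with $1\le u_i<\infty$, attach a new path of length $u_i$ ending in a marked leaf. Call the resulting tree $T_u$. Downward induction on $i$ gives $\ell(a_i)=u_i$, so $w(a_d)=u$.

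For words $u=u_0\cdots u_d$ and $w$ over a well-ordered alphabet, write $u\preceq w$ if $w$ can be cut into non-empty blocks,
\[
w=v_0v_1\cdots v_d,\qquad\text{with every letter of $v_i$ at least $u_i$.}
\]
The empty word is related only to itself. On tree words, let $\preceq_{\SA}$ be $\preceq$, and let $\preceq_{\SM}$ be defined in the same way with the additional demand that $v_d$ is the single letter $0$ if $u_d=0$. All these relations are quasi-orders. We say that $w$ \emph{dominates} $u$ if $u\preceq_\V w$.

\begin{lemma}\label{l:dom}
Let $a\in T$ and $b\in S$ be different from the roots. There is a $\V$-morphism $f\colon S\to T$ with $f(b)=a$ if and only if $w(b)$ dominates $w(a)$.
\end{lemma}

\begin{proof}
The maps from the path to $b$ onto the path to $a$ that satisfy (M1) and (M2) correspond to the ways of cutting $w(b)$ into non-empty blocks, one for each letter of $w(a)$. The condition on the letters of the blocks is the label condition of Lemma~\ref{l:ext}. The additional demand for $\SM$ says that no unmarked node is sent to a marked one. So the claim follows from Lemma~\ref{l:ext}.
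\end{proof}

Let $u$ be a tree word and let $a=a_d$ be the node of $T_u$ with $w(a)=u$. We define a quasi-equation $q_u$ with one variable $z_x$ for each $x\in A(T_u)$. Its premises are the entries of the operation tables of $\A(T_u)$, and its conclusion is $z_{a^+}\approx z_{a^-}$.

\begin{lemma}\label{l:q}
The quasi-equation $q_u$ fails in $\A(S)$ if and only if some word of $S$ dominates $u$.
\end{lemma}

\begin{proof}
It fails exactly when some homomorphism $\A(T_u)\to\A(S)$ separates $a^+$ and $a^-$. By Theorem~\ref{t:hom}, this means that the image of some $\V$-morphism $S\to T_u$ contains a node $c\ge a$. Images of morphisms are downward closed, so we may take $c=a$. Now apply Lemma~\ref{l:dom}.
\end{proof}

\begin{thm}\label{t:member}
Let $\K$ be a class of finite members of $\V$. Then $\A(T)\in Q(\K)$ if and only if every word of $T$ is dominated by a word of some member of $\K$.
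\end{thm}

\begin{proof}
Suppose that a word $u$ of $T$ is not dominated in this way. By Lemma~\ref{l:q}, $q_u$ holds in $\K$ and fails in $\A(T)$.

Conversely, suppose that the condition holds. Distinct $x,y\in A(T)$ differ at some node $a$ other than the root. By Lemma~\ref{l:dom}, $a$ lies in the image of a $\V$-morphism $f\colon S\to T$ with $\A(S)$ isomorphic to a member of $\K$. Then $x\circ f\neq y\circ f$. So homomorphisms into members of $\K$ separate the elements of $\A(T)$, and $\A(T)\in Q(\K)$.
\end{proof}

\begin{exmp}
The only word of $\Z_2$ is $10$, and the only word of $\Z_3$ is $\infty\infty$. Hence $\Z_2\in Q(\Z_3)$ for Sugihara algebras, but not for Sugihara monoids. The words of $\Z_4$ are $21$ and $210$, while those of $\Z_2\times\Z_4$ are $10$, $11$, and $110$. So $\Z_4\notin Q(\Z_2\times\Z_4)$ in either language.
\end{exmp}

\section{The lattice of subquasivarieties}\label{sec5}

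The following lemma takes the place of Higman's lemma. It belongs to the circle of results in \cite{Gor,Kriz,SS}. We include a short proof by Nash-Williams' minimal bad sequence argument \cite{NW}.

\begin{lemma}\label{l:wqo}
The relation $\preceq_\V$ is a well-quasi-order on the set of tree words.
\end{lemma}

\begin{proof}
Add a letter $*$ above $\infty$. For words over the enlarged alphabet, write $u\sqsubseteq w$ if $u\preceq v$ for some factor $v$ of $w$. We first show that the quasi-order $\sqsubseteq$ has no bad sequence. Suppose otherwise, and choose a bad sequence $w_0,w_1,\dots$ in which each $w_n$ is as short as possible, given its predecessors. No $w_n$ is empty, so we can write $w_n=x_nm_ny_n$, where $m_n$ is a least letter of $w_n$.

The set of all the words $x_n$ and $y_n$ is well-quasi-ordered by $\sqsubseteq$. Indeed, let $z_0,z_1,\dots$ be a bad sequence with $z_k\in\{x_{n_k},y_{n_k}\}$. After dropping an initial segment, we may assume that $n_0\le n_k$ for all $k$. Since $z_k\sqsubseteq w_{n_k}$, the sequence $w_0,\dots,w_{n_0-1},z_0,z_1,\dots$ is bad. This contradicts the choice of $w_{n_0}$.

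Hence there are $i<j$ with $x_i\sqsubseteq x_j$, $m_i\le m_j$, and $y_i\sqsubseteq y_j$. Choose factors of $x_j$ and $y_j$ witnessing this. The part of $w_j$ between these factors contains the displayed letter $m_j$, and all its letters are at least $m_j\ge m_i$. It can therefore serve as the block for $m_i$. So $w_i\sqsubseteq w_j$, a contradiction.

If $u$ and $w$ are non-empty words not containing $*$, then ${*}u{*}\sqsubseteq{*}w{*}$ implies $u\preceq w$, because the first and last blocks must be the two letters $*$. So $\preceq$ is a well-quasi-order on such words, which proves the claim for $\SA$.

For $\SM$, pass to a subsequence in which either no word or every word ends in $0$. In the first case $\preceq_\SM$ agrees with $\preceq$. In the second case, use that $u\preceq w$ implies $u0\preceq_\SM w0$.
\end{proof}

\begin{thm}\label{t:fb}
Every quasivariety $\Q\subseteq\V$ is axiomatized relative to $\V$ by finitely many quasi-equations $q_u$. In particular, every quasivariety of Sugihara algebras or Sugihara monoids is finitely based.
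\end{thm}

\begin{proof}
Let $N$ be the set of tree words $u$ such that $q_u$ holds in $\Q$. By Lemma~\ref{l:wqo}, there is a finite set $N_0\subseteq N$ such that every member of $N$ dominates a member of $N_0$. By local finiteness and Theorem~\ref{t:rep}, it suffices to show that every $\A(T)\notin\Q$ fails some $q_v$ with $v\in N_0$.

By Theorem~\ref{t:member}, some word $u$ of $T$ is not dominated by any word of a finite member of $\Q$. By Lemma~\ref{l:q}, $q_u$ holds in all finite members of $\Q$, and hence in $\Q$. So $u\in N$, and $u$ dominates some $v\in N_0$. By Lemma~\ref{l:q} again, $q_v$ fails in $\A(T)$. The last assertion follows because $\V$ is finitely based.
\end{proof}

\begin{cor}\label{c:count}
The lattices of subquasivarieties of $\SA$ and $\SM$ are countably infinite and satisfy the descending chain condition. Every finitary extension of $\RM$ or $\RM^t$ is obtained by adding finitely many rules.
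\end{cor}

\begin{proof}
There are only countably many finite bases, and the quasivarieties $Q(\Z_{2d+1})$ are pairwise distinct. The intersection of a descending chain of subquasivarieties is finitely based, so by compactness it is a member of the chain. The last statement follows by algebraizability \cite{BP}.
\end{proof}

The admissible rules of an axiomatic extension form a finitary extension, so they too have a finite basis. For $\RM$ and $\RM^t$ themselves the basis can be read off directly.

\begin{exmp}
The admissible rules correspond to the quasi-equations of the quasivariety $\Q$ generated by the free algebras $\mathbf F_\V(n)$, $n\geq 1$. An unmarked node of the tree of $\mathbf F_\V(n)$ is a surjection $h$ onto some $\Z_{2d+1}$. Move every non-zero value of a generator one step away from $0$, and send the generators with value $0$ to $1$. This defines a homomorphism $h'$ to $\Z_{2d+2}$ with $\kappa h'=h$. It is onto, since for $\SA$ some generator has value $0$ under $h$, while for $\SM$ we have $1=e$.

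So every unmarked node has label $1$, and the words of the free algebras are exactly the tree words over $\{0,1\}$. A tree that has a word with a larger letter has a word dominating $21$ or $12$. Hence $q_{21}$ and $q_{12}$ axiomatize $\Q$ relative to $\V$.
\end{exmp}

\begin{thm}\label{t:conp}
The quasi-equational theory of every non-trivial quasivariety $\Q\subseteq\V$ is coNP-complete.
\end{thm}

\begin{proof}
Suppose that a quasi-equation in $n$ variables fails in $\Q$. Then it fails in some $\A(T)\in\Q$ generated by the values of the variables. Each $\Z_a$ is generated by $n$ elements, so $T$ has depth at most $n+1$. Choose a node $a$ at which the two sides of the conclusion differ. Let $S\subseteq T$ consist of the path to $a$ together with, for each node of finite label on this path, a shortest path from that node to a marked leaf. Then $|S|\le(n+2)^2$.

Every node of $S$ has the same label in $S$ as in $T$, so $\A(S)\in\Q$ by Theorem~\ref{t:member}. The inclusion $S\to T$ is a strict morphism. Restricting the valuation to $S$ therefore refutes the quasi-equation in $\A(S)$.

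To certify failure, we may thus guess a tree $S$ with at most $(n+2)^2$ nodes and $n$ sign functions on it. Terms are evaluated in polynomial time in each $\Z_b$, $b\in S$. By Theorem~\ref{t:fb} and Lemma~\ref{l:q}, $\A(S)\in\Q$ if and only if no word of $S$ dominates a word from a fixed finite list. This can also be tested in polynomial time.

For hardness, let $\varphi$ be a formula built from $\wedge$, $\vee$, and $\neg$. If $\varphi$ takes a negative value in some $\Z_m$, then it still does so when the value of each variable is replaced by its sign, and then each $0$ by $1$. So every classical tautology $\varphi$ satisfies $\neg\varphi\le\varphi$ in $\V$. Conversely, a non-trivial finite member of $\Q$ has $\Z_2$ or $\Z_3$ as a quotient, where this inequality fails for every non-tautology. Hence $\Q\models\neg\varphi\le\varphi$ if and only if $\varphi$ is a tautology.
\end{proof}

\section{Long chains of quasivarieties}\label{sec6}

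We now show that the two lattices, though countable, are very tall. We code ordinals by words in the manner of \cite{HSS,SS}. For $n\ge1$, let $c_n(0)$ be the empty word. For $\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_k}<\varepsilon_0$ with $\alpha_1\ge\dots\ge\alpha_k$, let
\[
c_n(\alpha)=c_{n+1}(\alpha_1)\;n\;c_{n+1}(\alpha_2)\;n\;\cdots\;c_{n+1}(\alpha_k)\;n .
\]
All letters of $c_n(\alpha)$ are at least $n$, and the last one is $n$ if $\alpha>0$. By induction, each letter exceeds the next one by at most $1$. So for $\alpha>0$ the word $u_\alpha=c_1(\alpha)\,\infty$ is a tree word.

\begin{lemma}\label{l:ord}
If $c_n(\alpha)\preceq v$ for a factor $v$ of $c_n(\beta)$, then $\alpha\le\beta$.
\end{lemma}

\begin{proof}
We use induction on the length of $c_n(\alpha)$, for all $n$ and $\beta$ at once. The case $\alpha=0$ is trivial. Otherwise write $\alpha=\omega^{\alpha_1}+\alpha'$ and $\beta=\omega^{\beta_1}+\dots+\omega^{\beta_k}$ in Cantor normal form. Then $v=v_1v_2v_3$, where $c_{n+1}(\alpha_1)\preceq v_1$, the block $v_2$ is non-empty, and $c_n(\alpha')\preceq v_3$.

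Let the first letter of $v_2$ lie in the $j$-th segment $c_{n+1}(\beta_j)\,n$ of $c_n(\beta)$. The word $v_1$ does not contain $n$, so it is a factor of $c_{n+1}(\beta_j)$. By induction, $\alpha_1\le\beta_j\le\beta_1$. If $\alpha_1<\beta_1$, then $\alpha<\beta$.

Otherwise $\alpha_1=\beta_j$. Since $v_1$ is at least as long as $c_{n+1}(\alpha_1)$, it is all of $c_{n+1}(\beta_j)$. So $v_2$ begins with the last letter of the $j$-th segment, and $v_3$ is a factor of $c_n(\beta')$, where $\beta'=\omega^{\beta_{j+1}}+\dots+\omega^{\beta_k}$. By induction $\alpha'\le\beta'$, and hence $\alpha\le\omega^{\beta_j}+\beta'\le\beta$.
\end{proof}

For $0<\alpha<\varepsilon_0$, put $\A_\alpha=\A(T_{u_\alpha})$.

\begin{lemma}\label{l:sep}
The quasi-equation $q_{u_\alpha}$ fails in $\A_\alpha$ and holds in $\A_\beta$ for $0<\beta<\alpha$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:q}, which gives the first claim at once. Suppose that a word $w$ of $\A_\beta$ dominates $u_\alpha$. Then $w$ ends in $\infty$. Only one node of $T_{u_\beta}$ has label $\infty$, so $w=u_\beta$ and the last block is the single letter $\infty$. Hence $c_1(\alpha)\preceq c_1(\beta)$, and $\alpha\le\beta$ by Lemma~\ref{l:ord}.
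\end{proof}

\begin{thm}\label{t:eps}
The lattice of subquasivarieties of $\V$ contains a chain of order type $\varepsilon_0$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:sep}, the quasivarieties $Q(\{\A_\beta\mid 0<\beta\le\alpha\})$ increase strictly with $\alpha$ for $0<\alpha<\varepsilon_0$.
\end{proof}

By Corollary~\ref{c:count}, the following statement of second-order arithmetic is true.
\begin{quote}
(FB) For every sequence $p_0,p_1,\dots$ of quasi-equations there is an $m$ such that every finite member of $\V$ satisfying $p_0,\dots,p_m$ satisfies every $p_n$.
\end{quote}

\begin{cor}\label{c:aca}
The statement \textup{(FB)} is not provable in $\mathsf{ACA}_0$.
\end{cor}

\begin{proof}
Read ordinals below $\varepsilon_0$ as their usual notations. Lemma~\ref{l:sep} and the results on which it depends concern only finite objects, and their proofs use only arithmetical induction. So the lemma is available in $\mathsf{ACA}_0$.

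Given an infinite sequence $\alpha_0>\alpha_1>\cdots$ of notations, put $p_n=q_{u_{\alpha_n}}$. For every $m$, the algebra $\A_{\alpha_{m+1}}$ satisfies $p_0,\dots,p_m$ but not $p_{m+1}$. Thus $\mathsf{ACA}_0$ proves that (FB) implies the well-foundedness of $\varepsilon_0$. By Gentzen's theorem and the conservativity of $\mathsf{ACA}_0$ over Peano arithmetic, $\mathsf{ACA}_0$ does not prove that $\varepsilon_0$ is well-founded (see \cite{Sim}).
\end{proof}

\begin{remark}
Higman's lemma is provable in $\mathsf{ACA}_0$ \cite{Sim}. So the proof of Theorem~\ref{t:fb} has to go beyond the form of the lemma used for subvarieties in \cite{Ols,San}. Theorem~\ref{t:eps} is a lower bound only; we do not determine the exact heights of the two lattices.
\end{remark}

\section{Universal classes}\label{sec7}

An embedding corresponds to a single morphism that reaches all nodes at once, so here words have to be replaced by whole trees. We use the following theorem, which was conjectured by Friedman. For finite rooted trees $U$ and $U'$ whose edges are labelled by ordinals, a \emph{gap embedding} is an injective meet-preserving map $\varphi\colon U\to U'$ with the following property: for every edge $(a,b)$ of $U$, each edge on the path from $\varphi(a)$ to $\varphi(b)$ has a label at least as large as that of $(a,b)$.

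\begin{thm}[K\v{r}\'{\i}\v{z} \cite{Kriz}]\label{t:kriz}
In every infinite sequence of finite rooted trees with ordinal edge labels, some tree has a gap embedding into a later one.
\end{thm}

\begin{thm}\label{t:emb}
The finite members of $\V$ are well-quasi-ordered by embeddability.
\end{thm}

\begin{proof}
Consider an infinite sequence of algebras $\A(T_n)$. After passing to a subsequence, we may assume that the labels of the roots are non-decreasing. Identify $\infty$ with $\omega$, and turn each tree $T$ into an edge-labelled tree $T^*$ as follows.
\begin{itemize}
\item The edge from a node to its child $b$ receives the label $\ell(b)$.
\item Each marked leaf receives a new child, joined to it by an edge labelled $\omega+1$.
\item A new root is placed below the old one, joined to it by an edge labelled $\omega+2$.
\end{itemize}
By Theorem~\ref{t:kriz}, there are $i<j$ and a gap embedding $\varphi\colon T^*\to S^*$, where $T=T_i$ and $S=T_j$.

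The edge labelled $\omega+2$ forces $\varphi$ to send the root of $T$ to the root of $S$. The edges labelled $\omega+1$ then force it to send marked leaves of $T$ to marked leaves of $S$. It also sends unmarked nodes of $T$ to unmarked nodes of $S$. This follows by induction on depth, since a path that starts at an unmarked node of $S$ and avoids the edge label $0$ cannot reach a marked leaf.

Let $S'\subseteq S$ be the downward closure of $\varphi[T]$. Since $\varphi$ is injective and preserves meets, each node $c\in S'$ other than the root satisfies $\varphi(a)<c\le\varphi(b)$ for a unique edge $(a,b)$ of $T$. Define $g\colon S'\to T$ by sending the root to the root and putting
\[
g(c)=\begin{cases}a&\text{if $b$ is marked and }c\ne\varphi(b),\\ b&\text{otherwise.}\end{cases}
\]
Then $g\varphi$ is the identity on $T$, the map $g$ satisfies (M1) and (M2), and it sends unmarked nodes to unmarked nodes.

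Moreover, $\ell(g(c))\le\ell(c)$ for all $c\in S'$. At the root this holds by the choice of the subsequence. In the first case of the definition we have $\ell(a)=1\le\ell(c)$, and in the second case it is the gap condition. By Lemma~\ref{l:ext}, $g$ extends to a strict morphism $f\colon S\to T$. Since $f$ is surjective, Theorem~\ref{t:hom} shows that $x\mapsto x\circ f$ embeds $\A(T)$ into $\A(S)$.
\end{proof}

\begin{cor}\label{c:univ}
Every universal class of Sugihara algebras or Sugihara monoids is finitely axiomatizable. In particular, there are only countably many such classes.
\end{cor}

\begin{proof}
Let $\K\subseteq\V$ be universal. By Theorem~\ref{t:emb}, there are finite algebras $\B_1,\dots,\B_k\in\V\setminus\K$ such that every finite member of $\V\setminus\K$ contains a copy of one of them. By local finiteness, a member of $\V$ belongs to $\K$ if and only if none of $\B_1,\dots,\B_k$ embeds into it. This condition is expressed by a universal sentence, and $\V$ is finitely based.
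\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} M.~E. Adams and W. Dziobiak, Lattices of quasivarieties of 3-element algebras, \emph{J. Algebra} 166 (1994), 181--210.

\bibitem{AM} P. Aglian\`o and F. Montagna, Varieties of BL-algebras I: general properties, \emph{J. Pure Appl. Algebra} 181 (2003), 105--129.

\bibitem{AB} A.~R. Anderson and N.~D. Belnap, \emph{Entailment: The Logic of Relevance and Necessity}, Vol.~I, Princeton University Press, 1975.

\bibitem{BD} W.~J. Blok and W. Dziobiak, On the lattice of quasivarieties of Sugihara algebras, \emph{Studia Logica} 45 (1986), 275--280.

\bibitem{BP} W.~J. Blok and D. Pigozzi, Algebraizable logics, \emph{Mem. Amer. Math. Soc.} 77 (1989), no.~396.

\bibitem{BS} S. Burris and H.~P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{CD} J. Czelakowski and W. Dziobiak, Deduction theorems within RM and its extensions, \emph{J. Symbolic Logic} 64 (1999), 279--290.

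\bibitem{Dunn} J.~M. Dunn, Algebraic completeness results for R-mingle and its extensions, \emph{J. Symbolic Logic} 35 (1970), 1--13.

\bibitem{DW} W. Dzik and P. Wojtylak, Modal consequence relations extending S4.3: an application of projective unification, \emph{Notre Dame J. Form. Log.} 57 (2016), 523--549.

\bibitem{FG} W. Fussner and N. Galatos, Categories of models of R-mingle, \emph{Ann. Pure Appl. Logic} 170 (2019), 1188--1242.

\bibitem{FK} W. Fussner and K. Krawczyk, Maehara interpolation in extensions of R-mingle, preprint.

\bibitem{Gal} N. Galatos, Minimal varieties of residuated lattices, \emph{Algebra Universalis} 52 (2004), 215--239.

\bibitem{GJKO} N. Galatos, P. Jipsen, T. Kowalski, and H. Ono, \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}, Elsevier, 2007.

\bibitem{Gor} L. Gordeev, Generalizations of the one-dimensional version of the Kruskal--Friedman theorems, \emph{J. Symbolic Logic} 54 (1989), 100--121.

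\bibitem{HSS} C. Haase, S. Schmitz, and Ph. Schnoebelen, The power of priority channel systems, \emph{Log. Methods Comput. Sci.} 10(4) (2014).

\bibitem{Hig} G. Higman, Ordering by divisibility in abstract algebras, \emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem{KP} K. Kaarli and A.~F. Pixley, \emph{Polynomial Completeness in Algebraic Systems}, Chapman \& Hall/CRC, 2001.

\bibitem{Kra} K.~A. Krawczyk, Two maximality results for the lattice of extensions of $\vdash_{\mathbf{RM}}$, \emph{Studia Logica} 110 (2022).

\bibitem{Kriz} I. K\v{r}\'{\i}\v{z}, Well-quasiordering finite trees with gap-condition. Proof of Harvey Friedman's conjecture, \emph{Ann. of Math.} 130 (1989), 215--226.

\bibitem{Met} G. Metcalfe, An Avron rule for fragments of R-mingle, \emph{J. Logic Comput.} 26 (2016), 381--393.

\bibitem{NW} C.~St.~J.~A. Nash-Williams, On well-quasi-ordering finite trees, \emph{Proc. Cambridge Philos. Soc.} 59 (1963), 833--835.

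\bibitem{Ols} J.~S. Olson, The subvariety lattice for representable idempotent commutative residuated lattices, \emph{Algebra Universalis} 67 (2012), 43--58.

\bibitem{OR} J.~S. Olson and J.~G. Raftery, Positive Sugihara monoids, \emph{Algebra Universalis} 57 (2007), 75--99.

\bibitem{San} S. Santschi, Semilinear idempotent distributive $\ell$-monoids, arXiv:2210.16576.

\bibitem{SS} K. Sch\"utte and S.~G. Simpson, Ein in der reinen Zahlentheorie unbeweisbarer Satz \"uber endliche Folgen von nat\"urlichen Zahlen, \emph{Arch. Math. Logik Grundlag.} 25 (1985), 75--89.

\bibitem{Sim} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
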